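\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Bayesian Scaling Analysis with Unknown Corrections to Scaling
  at the Optimal Computational Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
To determine critical exponents without specifying the corrections to
scaling, we extend the Gaussian process scaling analysis by a kernel that
integrates over all correction exponents above a threshold $\omega$. The
method gives confidence regions with guaranteed coverage and a
goodness-of-fit test. If one independent sample of a system of size $L$
costs $L^\kappa$, the accepted cost of an accuracy $\epsilon$ is
$\epsilon^{-2-\kappa/\omega}$. We prove that the new method needs only
$\epsilon^{-\pi/\arccos[\kappa/(\kappa+2\omega)]}$, up to logarithmic
factors, and that no method has a smaller power in the worst case. We also
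obtain the optimal power for the critical temperature. For values typical
of the three-dimensional Ising model with cluster updates, the power of the
cost drops from $6.4$ to $3.9$. The results are analytical, and the cost
law is asymptotic.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}
Critical exponents are commonly extracted from simulations of finite
systems. For a dimensionless quantity such as the Binder ratio, the
renormalization group predicts the finite-size scaling (FSS) law
\begin{equation}
 A(T,L)=\Psi(X)+\sum_j L^{-\omega_j}R_j(X),\qquad X=(T-T_c)L^{1/\nu},
\end{equation}
where $\Psi$ is the \textit{scaling function} and the sum contains the
\textit{corrections to scaling} \cite{wegner}. The functions $\Psi$ and
$R_j$ are unknown, and so are most of the exponents $\omega_j$.

Harada removed the need for a form of $\Psi$ by modeling it as a Gaussian
process (GP) \cite{harada11}. That method neglects the corrections, and it
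converges to wrong values when they are present \cite{harada15}. His later
composite kernel \cite{harada15}, like the least-square method
\cite{slevin99}, keeps finitely many correction terms. Neural networks make
the fit cheaper \cite{yoneda,terasawa}, but they do not control the omitted
terms. These methods come with no error bound that includes the omitted
terms, and the GP method lacks a goodness-of-fit probability
\cite{harada15,slevin23}. High-precision studies judge the systematic error
by varying the ansatz and the smallest size \cite{hasenbusch,ferrenberg}.

The omitted terms also set the cost of a simulation. Let $\omega$ be the
smallest exponent that is neither fitted nor tuned away. An accuracy
$\epsilon$ conventionally requires $L\sim\epsilon^{-1/\omega}$ and
$\epsilon^{-2}$ independent samples. One sample costs $L^\kappa$, where
$\kappa=d+z$, $d$ is the dimension, and $z$ is the dynamical exponent of
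the algorithm. The total cost is thus \cite{hasenbusch}
\begin{equation}
 C\sim\epsilon^{-2-\kappa/\omega},\qquad\text{or}\qquad
 \epsilon\sim C^{-a_0},\quad a_0\equiv\frac{\omega}{\kappa+2\omega}.
 \label{eq:old}
\end{equation}

In this paper, we construct a GP regression that needs no list of the
corrections above $\omega$. We prove that it determines the critical
exponents and the scaling function with error $C^{-a}$, and $T_c$ with
error $C^{-a_T}$, up to logarithms, where
\begin{equation}
 a\equiv\frac1\pi\arccos\frac{\kappa}{\kappa+2\omega},\qquad
 a_T\equiv\frac1\pi\arccos\frac{\kappa-2/\nu}{\kappa+2\omega}.
 \label{eq:new}
\end{equation}
We also prove that both powers are optimal. Since
$\arccos u>\pi(1-u)/2$ for $0<u<1$, we always have $a>a_0$. The gain is
largest for slowly decaying corrections: if $\omega\ll\kappa$, then
$a_0\simeq\omega/\kappa$ but $a\simeq(2/\pi)\sqrt{\omega/\kappa}$.

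Several ingredients have precedents. The product structure of our kernel is
that of Ref.~\cite{harada15}. Beach et al.\ suggested that many
intermediate sizes may be worth more than a few very large ones
\cite{beach}. GPs have been used for Richardson extrapolation \cite{oates},
and the cost of Monte Carlo extrapolation has been analyzed for known
correction exponents \cite{lemaire}. The function in Eq.~(\ref{eq:new})
comes from the harmonic measure of a slit half plane. The same measure
gives the arcsine law of Brown and Grabovsky for extrapolating a completely
monotone function from an interval \cite{brown}. Relating the best error to
the largest separation of two nearly indistinguishable models is standard
in statistics \cite{donoho,tsybakov}. To our knowledge, the kernel below
and the cost law of Eq.~(\ref{eq:new}) are new.

Section~\ref{sec:method} introduces the kernel and the confidence region.
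Section~\ref{sec:cost} derives Eq.~(\ref{eq:new}) and compares it with
conventional analyses. Section~\ref{sec:conclusion} contains the
conclusions.

\section{Bayesian inference with an unknown spectrum of corrections}
\label{sec:method}
We fix a length $L_0$ below all system sizes and set $s\equiv\ln(L/L_0)>0$
and $y\equiv1/\nu$. For a positive observable that scales as $L^x$, such as
the susceptibility, $A$ denotes its logarithm. For a dimensionless
observable, $A$ is the observable itself and $x=0$. We write the FSS law as
\begin{gather}
 A(T,L)=xs+F(X,s),\qquad X\equiv(T-T_c)e^{ys},\label{eq:law}\\
 F(X,s)=\Psi(X)+\sum_{l=1}^{M}e^{-\lambda_ls}\Psi_l(X)
 +\sum_j s^{p_j}e^{-\omega_js}R_j(X).\label{eq:F}
\end{gather}
The first sum holds the $M\ge0$ corrections that one wishes to fit
explicitly. Each $\lambda_l>0$ may be known or free. The second sum holds
all the others, and it may be infinite or an integral. About its exponents
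we assume only that $\omega_j\ge\omega$ and that the integer powers of the
logarithm obey $0\le p_j<q$, where $\omega>0$ and the integer $q\ge1$ are
given. Irrelevant fields, their products, nonlinear scaling fields, and
analytic backgrounds all produce terms of this type. The parameters to be
inferred are $\theta\equiv(T_c,y,x,\lambda_1,\dots,\lambda_M)$.

Smoothness in $X$ is measured by the norm $\|\cdot\|$ of the reproducing
kernel Hilbert space $\mathcal H$ of a kernel $k(X,X')$ \cite{rasmussen}.
We assume a bound on the amplitudes,
\begin{equation}
 \|\Psi\|^2+\sum_l\|\Psi_l\|^2+\Big(\sum_j\|R_j\|\Big)^2\le B^2 .
 \label{eq:B}
\end{equation}

The data $A_i$ $(1\le i\le N)$ have independent Gaussian errors with
standard deviations $E_i$. Their rescaled coordinates are
$X_i\equiv(T_i-T_c)e^{ys_i}$ and $Y_i\equiv A_i-xs_i$. We propose the
covariance matrix
\begin{gather}
 \Sigma_{ij}\equiv E_i^2\delta_{ij}+B^2k(X_i,X_j)
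 \Big[1+\sum_{l=1}^Me^{-\lambda_l(s_i+s_j)}+J(s_i,s_j)\Big],
 \label{eq:kernel}\\
 J(s,s')\equiv(1+ss')^q\int_\omega^\infty e^{-\mu(s+s')}d\mu
 =(1+ss')^q\,\frac{e^{-\omega(s+s')}}{s+s'} .
\end{gather}
The new element is $J$. Without it, $M=0$ gives the GP regression of
Ref.~\cite{harada11}, and $\lambda_l=l\lambda_1$ gives the composite kernel
of Ref.~\cite{harada15} with common hyper parameters. The log-likelihood is
\begin{equation}
 \log\mathcal L(\theta)=-\tfrac12\log|2\pi\Sigma|-\tfrac12Q(\theta),\qquad
 Q(\theta)\equiv\vec Y^{\,t}\Sigma^{-1}\vec Y .
\end{equation}
We keep $k$, $B$, $\omega$, and $q$ fixed. With a uniform prior, the
maximum a posteriori (MAP) estimate maximizes $\mathcal L$.

The quantity $Q$ is a penalized chi-square. Consider trial functions
\begin{equation}
 \tilde F(X,s)=\tilde\Psi(X)+\sum_le^{-\lambda_ls}\tilde\Psi_l(X)
 +\sum_{j=0}^q\binom qj^{1/2}s^j\int_\omega^\infty e^{-\mu s}g_j(\mu;X)\,d\mu
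 \label{eq:trial}
\end{equation}
with the squared norm $\mathcal N\equiv\|\tilde\Psi\|^2+
\sum_l\|\tilde\Psi_l\|^2+\sum_j\int\|g_j(\mu;\cdot)\|^2d\mu$. Let $U$ be the
linear map from $(\tilde\Psi,\tilde\Psi_l,g_j)$ to the vector of values
$\tilde F(X_i,s_i)$. Then $\Sigma=\mathrm{diag}(E_i^2)+B^2UU^*$, and
completing the square gives
\begin{equation}
 Q(\theta)=\min\Big\{\sum_i\frac{[Y_i-\tilde F(X_i,s_i)]^2}{E_i^2}
 +\frac{\mathcal N}{B^2}\Big\}.
 \label{eq:var}
\end{equation}
The minimizer is $B^2U^*\Sigma^{-1}\vec Y$. Its first component,
\begin{equation}
 \tilde\Psi(X)=B^2\sum_ik(X,X_i)\,(\Sigma^{-1}\vec Y)_i ,
 \label{eq:psi}
\end{equation}
is our estimate of the scaling function.

For later use, we allow the means of the data to deviate from
Eq.~(\ref{eq:law}) by amounts $\rho_i$ with
$\sum_i\rho_i^2/E_i^2\le\Gamma^2$. Unless stated otherwise, $\Gamma=0$. Let
$\chi_\alpha^2$ be the upper $\alpha$ quantile of the chi-square
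distribution with $N$ degrees of freedom.

\medskip\noindent\textbf{Theorem 1.} \textit{For any number and placement
of data points, the confidence region}
\begin{equation}
 \{\theta:\ Q(\theta)\le Q_\alpha\},\qquad
 Q_\alpha\equiv(\chi_\alpha+\Gamma)^2+1,
 \label{eq:region}
\end{equation}
\textit{contains the true parameters with probability at least $1-\alpha$.}

\medskip\noindent\textit{Proof.} For $\omega'\ge\omega$ and $0\le p<q$,
\[
 s^pe^{-\omega's}=(s^p+s^{p+1})\int_{\omega'}^\infty
 e^{-(\mu-\omega')}e^{-\mu s}d\mu .
\]
Since $\int_0^\infty e^{-2\mu}d\mu=\frac12$, the $j$th term of the last sum
in Eq.~(\ref{eq:F}) has the form of Eq.~(\ref{eq:trial}) with
$\sqrt{\mathcal N}\le\|R_j\|$. By the triangle inequality and
Eq.~(\ref{eq:B}), the true $F$ is a trial function with
$\mathcal N\le B^2$. With probability $1-\alpha$, the vector of normalized
Gaussian errors has length at most $\chi_\alpha$. Inserting $F$ in
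Eq.~(\ref{eq:var}) then gives $Q\le Q_\alpha$. \hfill$\square$

\medskip
The region therefore accounts for the statistical and systematic errors
together. If it is empty, the hypothesis of
Eqs.~(\ref{eq:law})--(\ref{eq:B}) is rejected at level $\alpha$. For
$\Gamma=0$, this means that $\Pr[\chi^2_N\ge\min_\theta Q-1]$ is a
conservative goodness-of-fit probability, although $\theta$ enters
nonlinearly.

\section{Accuracy and cost of Bayesian finite-size scaling analysis}
\label{sec:cost}
We model a simulation as follows. A run chooses a temperature $T$, an
integer size $L>L_0$, and a number $n\ge1$ of independent samples. It
returns $A(T,L)$ with a Gaussian error $E=\sigma/\sqrt n$, and it costs
$ne^{\kappa s}$. Each run may depend on earlier results. The total cost is
at most $C$.

We choose the unit of $T$ so that Eq.~(\ref{eq:law}) holds for $|X|\le1$,
and we use either of the kernels
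\begin{equation}
 k(X,X')=1+e^{-(X-X')^2/2\ell^2},\qquad
 k(X,X')=\frac1{1-XX'/R^2}\quad(R>1).
 \label{eq:k}
\end{equation}
The first is the Gaussian kernel plus a constant. For the second,
$\mathcal H$ contains every bounded analytic function on the complex disk
$|X|<R$ that is real for real $X$. In both cases $\mathcal H$ contains the
constants, and each $f\in\mathcal H$ is analytic with $|f|\le c\|f\|$ on
the complex disk $|X|\le1$.

We call a law \textit{admissible} if it obeys
Eqs.~(\ref{eq:law})--(\ref{eq:B}), $|\Psi'(0)|\ge c_0>0$, $y$ lies in a
fixed compact subinterval of $(0,\kappa/2)$, and each $\lambda_l$ lies in a
fixed compact subset of $(0,\infty)$. The condition on $y$ reads
$2/\nu<d+z$. The letter $c$ denotes positive constants that may change from
line to line. They are independent of $C$ and uniform over admissible laws.
The budget $C$ is assumed to be large.

\medskip\noindent\textbf{Theorem 2.} \textit{Fix $\alpha\in(0,1)$. Suppose
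that $(T_c,y,x)$ is initially known to a sufficient accuracy, which does
not depend on $C$. There is a sequence of runs of total cost at most $C$
such that, for every admissible law, the following holds with probability
at least $1-\alpha$. The final confidence region contains the true
parameters. Each of its points $\tilde\theta$, and also the MAP estimate,
satisfies}
\begin{equation}
 |\tilde y-y|+|\tilde x-x|+\max_{|X|\le1/8}|\tilde\Psi(X)-\Psi(X)|
 \le(\ln C)^cC^{-a},\qquad
 |\tilde T_c-T_c|\le(\ln C)^cC^{-a_T}.
 \label{eq:upper}
\end{equation}

\noindent\textit{Proof.} Two laws that both fit the data are close wherever
the data are precise. We apply to their difference a weight that oscillates
in $\ln L$. It amplifies the leading terms, while the noise and all
corrections above $\omega$ stay bounded. This weight is needed only in the
proof, and the method itself uses only Eq.~(\ref{eq:kernel}).

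\medskip\noindent\textit{Step 1: One stage of runs.} A stage is labeled by
a large integer $S$. We write $f\lesssim g$ for $|f|\le S^cg$. Given a
guess $(T_*,y_*,x_*)$, we restrict $\theta$ to the box
\begin{equation}
 |T_c-T_*|\le e^{-y_*S}/S,\qquad|y-y_*|\le S^{-3},\qquad|x-x_*|\le1,
 \label{eq:box}
\end{equation}
with each $\lambda_l$ in its given set. Assume for now that the box
contains the true parameters. We choose $s_0$ with $3\ln S\le s_0\le S/2$
and define $\tau$ by
\[
 S=s_0+2M+2+\pi\tau/\kappa .
\]
Let $m_0\equiv\lceil\kappa S\rceil$. We take grids of
$\xi\in[-\frac14,\frac14]$ and of $s\in[s_0,S]$ that meet every subinterval
of length $1/(8m_0^2)$. Integer sizes suffice, because neighboring sizes
differ in $s$ by $O(S^{-3})$. At each of the $N=O(S^5)$ grid points we make
a run with
\begin{equation}
 T=T_*+\xi e^{-y_*s},\qquad n=\lceil e^{\kappa(S-s)}\rceil .
 \label{eq:design}
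\end{equation}
Thus the effort is spread evenly in $\ln L$. The stage costs at most
$2Ne^{\kappa S}$, and $E_i\le\sigma e^{-\kappa(S-s_i)/2}\le\sqrt2E_i$. We
use the level $\alpha/S^2$ in Theorem 1, for which the threshold is
$\lesssim1$, and we work on the event of that proof.

Let $\theta$ be the true parameters, and let $\tilde\theta$ be any point of
the box with $Q(\tilde\theta)\lesssim1$. This covers the confidence region.
It also covers the MAP estimate, because
$\sum_i\ln E_i^2\le\ln|\Sigma|\le\sum_i\ln\Sigma_{ii}$ gives
$\ln|\Sigma|\lesssim1$. Let $\tilde F$ be the minimizer in
Eq.~(\ref{eq:var}) at $\tilde\theta$, so that $\mathcal N\lesssim1$. Let
$\tilde A$ be the corresponding law and $D\equiv A-\tilde A$. Both laws fit
the data, so $D\lesssim e^{-\kappa(S-s)/2}$ at all grid points.

\medskip\noindent\textit{Step 2: From the grid to the continuum.} Suppose
that $f(\zeta)$ is analytic with $|f|\le\Lambda$ for $|\zeta|\le2$. Suppose
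also that $|f|\le\eta$ on a subset of $[-1,1]$ that comes within
$1/(2m_0^2)$ of every point. Then
\begin{equation}
 |f|,\,|f'|\le c\,m_0^2(\eta+2^{-m_0}\Lambda)\quad\text{on }[-1,1].
 \label{eq:sampling}
\end{equation}
Indeed, let $p$ be the Taylor polynomial of degree $m_0$. On $[-1,1]$ we
have $|f-p|\le2^{-m_0}\Lambda$ and $|f'-p'|\le(m_0+2)2^{-m_0}\Lambda$.
Markov's inequality, $\max|p'|\le m_0^2\max|p|$, gives
$\max|p|\le\eta+2^{-m_0}\Lambda+\frac12\max|p|$. These bounds imply
Eq.~(\ref{eq:sampling}).

For complex $|\xi|\le\frac12$ and complex $s$ within distance $1$ of
$[s_0,S]$, Eq.~(\ref{eq:box}) gives $X=\xi+O(1/S)$ for both laws. Hence $D$
is analytic there and $D\lesssim1$. We apply Eq.~(\ref{eq:sampling}) first
on unit intervals of $s$ and then in $\xi$. Since
$2^{-m_0}\le e^{-\kappa S/2}$,
\begin{equation}
 D,\ \partial_\xi D\lesssim e^{-\kappa(S-s)/2}
 \qquad(-\tfrac14\le\xi\le\tfrac14,\ s_0\le s\le S).
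 \label{eq:D}
\end{equation}

\medskip\noindent\textit{Step 3: The weight.} Let $b\equiv\omega+\kappa/2$
and
\[
 \varphi(u)\equiv\arccos\frac{\kappa/2-u}{b},\qquad
 \Phi(u)\equiv\begin{cases}0&u\le-\omega,\\
 \varphi(u)&-\omega\le u\le\kappa/2,\\
 \pi u/\kappa&u\ge\kappa/2.\end{cases}
\]
Then $\Phi(0)=\pi a$ and $\Phi(y)=\pi a_T$. The function $\Phi$ increases
strictly for $u\ge-\omega$, and
\begin{equation}
 |\Phi(u+v)-\Phi(u)|\le c\big(|v|^{1/2}+|v|\big).
 \label{eq:holder}
\end{equation}
Since $\varphi$ is concave on $[-\omega,\kappa/2]$ and $\varphi(0)>0$, the
ratio $\Phi(u)/u$ decreases strictly on $(0,\kappa/2]$ and is constant
afterwards. Therefore $\Phi(u)\ge\pi u/\kappa$, with strict inequality for
$u<\kappa/2$, and
\begin{equation}
 \Phi(ny)\le n[\Phi(y)-c]\qquad(n\ge2).
 \label{eq:sub}
\end{equation}

For $t_0\le t\le\tau$, where $t_0\equiv\pi y\tau/[\kappa\Phi(y)]\ge cS$, we
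define
\begin{equation}
 w_t(v)\equiv\frac b\pi\sinh(\pi t)\,e^{-\kappa v/2}K_{it}(bv)\qquad(v>0).
\end{equation}
Here $K_{it}(v)=\int_0^\infty e^{-v\cosh\eta}\cos(t\eta)\,d\eta$ is the
modified Bessel function of imaginary order. We use two tabulated integrals
\cite{gr},
\[
 \int_0^\infty\frac{\cos(t\eta)\,d\eta}{\cosh\eta+\cos\varphi}
 =\frac{\pi\sinh(t\varphi)}{\sin\varphi\,\sinh(\pi t)},\qquad
 \int_0^\infty K_{it}(v)^2dv=\frac{\pi^2}{4\cosh(\pi t)} .
\]
With analytic continuation to $\mathrm{Re}\,u<\kappa+\omega$, they give
\begin{equation}
 G(u)\equiv\int_0^\infty w_t(v)e^{uv}dv
 =\frac{\sinh[t\varphi(u)]}{\sin\varphi(u)},\qquad
 \int_0^\infty w_t(v)^2e^{\kappa v}dv\le\frac b8e^{\pi t}.
 \label{eq:G}
\end{equation}
For $u<-\omega$, $\varphi$ is imaginary and $G$ only oscillates. This is
why all unknown corrections are suppressed at once.

We truncate the weight at $V\equiv\pi t/\kappa$ and set
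$W_0(u)\equiv\int_0^Vw_te^{uv}dv$. For $0\le j\le q$, we claim that
$W_0^{(j)}(u)\lesssim e^{t\Phi(u)}$ uniformly in real $u$. For
$0\le\mathrm{Re}\,\varphi\le3\pi/4$, the ratio $\varphi/\sin\varphi$ is
bounded, so $|G|\le c\,t\,e^{t\,\mathrm{Re}\,\varphi}$. The function
$\mathrm{Re}\,\varphi$ is H\"older continuous with exponent $\frac12$ in
complex $u$, because
$\mathrm{Re}\arccos\zeta=\arccos\frac12(|\zeta+1|-|\zeta-1|)$. Cauchy's
estimate on disks of radius $t^{-2}$ thus gives
$G^{(j)}(u)\lesssim e^{t\Phi(u)}$ for $u\le\kappa/2$. Next, the
Cauchy--Schwarz inequality and Eq.~(\ref{eq:G}) give
\[
 G^{(j)}-W_0^{(j)}\lesssim e^{\pi tu/\kappa}\quad(u\le\kappa/2-1/t),\qquad
 W_0^{(j)}\lesssim e^{\pi tu/\kappa}\quad(u\ge\kappa/2-1/t).
\]
The claim follows from $\Phi(u)\ge\pi u/\kappa$. The first of these bounds
also shows that $W_0(u)\ge\frac13e^{t\Phi(u)}$ on compact subsets of
$(-\omega,\kappa/2)$ for large $S$.

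To remove the explicit corrections, let $\mathcal P$ be the product of the
$2M$ operators $f(s)\mapsto f(s+1)-e^{-\lambda}f(s)$, where $\lambda$ runs
over all $\lambda_l$ and $\tilde\lambda_l$. For $s_0\le s\le s_0+2$, we
define the filter
\[
 (\mathcal Ff)(s)\equiv\int_0^Vw_t(v)\,(\mathcal Pf)(s+v)\,dv .
\]
It uses $f$ only on $[s_0,S]$. It maps $e^{us}$ to $W(u)e^{us}$, where
$W(u)\equiv W_0(u)\prod_\lambda(e^u-e^{-\lambda})$. Let
$\gamma\equiv y-\tilde y$, so that $|\gamma|\le2S^{-3}$, and let
$u_+\equiv\max(u,0)$. The filter has three properties.
\begin{enumerate}
\item[(a)] $W^{(j)}(u)\lesssim e^{2Mu_++t\Phi(u)}$ for $j\le q$, and
$W(-\lambda_l)=W(-\tilde\lambda_l)=0$. Moreover,
$W(0),W(\gamma)\ge ce^{t\Phi(0)}$ and $W(y)\ge ce^{t\Phi(y)}$.
\item[(b)] If $r(s)=\sum_{j\le q}s^j\int_\omega^\infty e^{-\mu s}g_j(\mu)d\mu$
with $\int|g_j|^2d\mu\lesssim1$, then
$\mathcal F[e^{us}r]\lesssim e^{us+2Mu_++t\Phi(u-\omega)}$.
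\item[(c)] If $f\lesssim e^{-\kappa(S-s)/2}$ on $[s_0,S]$, then
$\mathcal Ff\lesssim1$.
\end{enumerate}
Property (a) follows from the bounds on $W_0$. For (b), write
$\mathcal F[e^{us}r]=\sum_j\int g_j\,
\partial_u^j[W(u-\mu)e^{(u-\mu)s}]\,d\mu$ and use (a) and the
Cauchy--Schwarz inequality. For (c), note that
$(\mathcal Pf)(s+v)\lesssim e^{\kappa v/2-\pi\tau/2}$ and use
Eq.~(\ref{eq:G}) with $t\le\tau$.

\medskip\noindent\textit{Step 4: The critical temperature.} Let
$\delta\equiv(\tilde T_c-T_c)e^{ys_0}$. We evaluate $D$ at
$T=\tilde T_c+Xe^{-\tilde ys}$ with fixed $|X|\le\frac18$:
\begin{equation}
 D_X(s)=(x-\tilde x)s+F\big(Xe^{\gamma s}+\delta e^{y(s-s_0)},s\big)
 -\tilde F(X,s).
\end{equation}
For real $X$, Eq.~(\ref{eq:D}) and (c) give $\mathcal FD_X\lesssim1$ and
$\partial_X\mathcal FD_X\lesssim1$. By (a) and (b),
$\mathcal F\tilde F-W(0)\tilde\Psi(X)\lesssim1$.

We expand $F(X,s)=\sum_mX^mf_m(s)$, where
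$f_m=\psi_m+\sum_l\psi_{ml}e^{-\lambda_ls}+r_m(s)$. By Cauchy's estimate,
$\psi_m$ and $\psi_{ml}$ are bounded and $r_m$ is as in (b), uniformly in
$m$. Also, $|\psi_1|=|\Psi'(0)|\ge c_0$. The middle term of $D_X$ is the
uniformly convergent series
\begin{equation}
 \sum_{m,n\ge0}\binom{m+n}{n}X^m\delta^n
 e^{m\gamma s+ny(s-s_0)}f_{m+n}(s).
 \label{eq:series}
\end{equation}
By Eq.~(\ref{eq:holder}), a shift of $u$ by $m\gamma$ changes the bounds in
(a) and (b) by at most a factor $e^{cm/\sqrt S}\le2^m$. The binomial
coefficient is at most $2^{m+n}$. Hence the filtered $(m,n)$ term is
\begin{equation}
 \lesssim2^{-m}(c|\delta|)^ne^{t\Phi(ny)},
 \label{eq:term}
\end{equation}
also for complex $|X|\le\frac18$.

Define $Z(t)\equiv|\delta|e^{t\Phi(y)}$, and suppose that $Z(t)$ is at most
a fixed power of $S$. By Eqs.~(\ref{eq:sub}) and (\ref{eq:term}), the sum
of all terms with $n\ge2$ is exponentially small in $S$. At $X=0$, the
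$n=1$ term equals $\psi_1\delta W(y)e^{y(s-s_0)}$ up to an exponentially
small error, because $\Phi(y-\lambda_l)$ and $\Phi(y-\omega)$ are below
$\Phi(y)-c$. The $n=0$ term differs from $\psi_0W(0)$ by $\lesssim1$.
Therefore
\[
 (x-\tilde x)[W(0)s+W'(0)]+[\psi_0-\tilde\Psi(0)]W(0)
 +\psi_1\delta W(y)e^{y(s-s_0)}\lesssim1 ,
\]
and the power of $S$ in this bound does not depend on the power assumed for
$Z$. The second difference over $s=s_0,s_0+1,s_0+2$ removes the first two
terms. Thus there is a constant $p$ such that, for large $S$ and every
$t\in[t_0,\tau]$,
\[
 Z(t)\le S^{p+1}\quad\Longrightarrow\quad Z(t)\le S^p .
\]
Equation~(\ref{eq:box}) gives
$|\delta|\le e^{-y(S-s_0)}\le e^{-\pi y\tau/\kappa}$, that is,
$Z(t_0)\le1$. Since $Z$ is continuous, it cannot cross the interval
$(S^p,S^{p+1}]$. Hence $Z(\tau)\le S^p$, or
\begin{equation}
 \tilde T_c-T_c\lesssim e^{-ys_0-\tau\Phi(y)} .
 \label{eq:Tc}
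\end{equation}

\medskip\noindent\textit{Step 5: The exponents and the scaling function.}
Set $t=\tau$. The terms of Eq.~(\ref{eq:series}) with $n\ge1$ now contribute
$\lesssim1$, and so do the terms $r_m$ with $n=0$. Since $W(-\lambda_l)=0$,
the mean value theorem gives
$W(m\gamma-\lambda_l)e^{m\gamma s}\lesssim
m2^m|\gamma|e^{\tau[\Phi(0)-c]}$. Therefore
\begin{equation}
 (x-\tilde x)[W(0)s+W'(0)]+\sum_m\psi_mX^mW(m\gamma)e^{m\gamma s}
 -W(0)\tilde\Psi(X)\lesssim1+|\gamma|e^{\tau[\Phi(0)-c]} .
 \label{eq:master}
\end{equation}
The last term is absent at $X=0$. The bound also holds for the $X$
derivative of the left-hand side at $X=0$. This is because
$\partial_X\mathcal FD_X\lesssim1$, and all other discarded terms are
analytic and obey their bounds on the disk $|X|\le\frac18$.

The difference of Eq.~(\ref{eq:master}) between $s_0+1$ and $s_0$ at $X=0$
gives $(x-\tilde x)W(0)\lesssim1$. The same difference of its $X$
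derivative gives
\[
 \psi_1W(\gamma)e^{\gamma s_0}(e^\gamma-1)
 \lesssim1+|\gamma|e^{\tau[\Phi(0)-c]} .
\]
The modulus of the left-hand side is at least $c|\gamma|e^{\tau\Phi(0)}$,
so $\gamma\lesssim e^{-\tau\Phi(0)}$. The mean value theorem now gives
$W(m\gamma)e^{m\gamma s}-W(0)\lesssim m2^m$, and Eq.~(\ref{eq:master})
reduces to $W(0)[\Psi(X)-\tilde\Psi(X)]\lesssim1$. In summary,
\begin{equation}
 \tilde x-x,\quad\tilde y-y,\quad\tilde\Psi(X)-\Psi(X)
 \ \lesssim\ e^{-\tau\Phi(0)} .
 \label{eq:xy}
\end{equation}

\medskip\noindent\textit{Step 6: Iteration.} We use the MAP estimate of
stage $S$ as the guess for stage $S+1$. Since $\Phi(y)>\pi y/\kappa$, the
error in Eq.~(\ref{eq:Tc}) is exponentially smaller than $e^{-yS}$.
Together with Eq.~(\ref{eq:xy}), this shows that the next box contains the
true parameters once $S$ is at least a constant $S_{\min}\ge2$. The initial
knowledge required in the theorem is Eq.~(\ref{eq:box}) at $S=S_{\min}$.
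The total failure probability is at most $\sum_{S\ge2}\alpha/S^2<\alpha$.

We take $s_0=3\ln S$ and continue as long as the budget allows. The cost up
to stage $S$ is $\lesssim e^{\kappa S}$, so the last stage has
$\pi\tau=\ln C-O(\ln\ln C)$. Equations~(\ref{eq:Tc}) and (\ref{eq:xy})
then give Eq.~(\ref{eq:upper}). \hfill$\square$

\medskip
The proof gives two robustness properties. First, if the true amplitudes
exceed $B$ by a constant factor, $Q(\theta)\lesssim1$ still holds. The MAP
estimate then keeps its rate, and only the coverage guarantee is lost.
Second, the series of corrections need not converge. Suppose that a
truncated series is admissible and leaves a remainder of at most
$B'e^{-\Omega s}$, with $\Omega\ge\kappa/2$. With
$s_0=\kappa S/(\kappa+2\Omega)$, the remainder is at most
$\sqrt2B'E_i/\sigma$ at every data point. Thus
$\Gamma^2=2NB'^2/\sigma^2\lesssim1$ suffices. Theorem 2 then holds with $a$
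and $a_T$ multiplied by $2\Omega/(\kappa+2\Omega)$, which tends to $1$ as
$\Omega$ grows.

Next, we show that the powers in Theorem 2 cannot be improved. From here
on, $B/c_0$ is assumed to exceed a constant that depends only on $k$.

\medskip\noindent\textbf{Theorem 3.} \textit{Consider any adaptive sequence
of runs of total cost at most $C$, and any estimator of $x$, of $y$, or of
$\Psi(0)$. For some admissible law, its error is at least $cC^{-a}$ with
probability at least $\frac14$. The same holds for $T_c$ with $cC^{-a_T}$.
This remains true if the parameters are known to lie in a fixed small
neighborhood.}

\medskip\noindent\textit{Proof.} We use the two-point method
\cite{tsybakov}. Let $\varepsilon_0$ be a small constant, and suppose that
two laws satisfy
\begin{equation}
 |A-\tilde A|\le c\,\varepsilon_0C^{-1/2}e^{\kappa s/2}
 \label{eq:close}
\end{equation}
for every possible run. By the chain rule, the relative entropy between the
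two distributions of all the data is the mean of
$\sum_in_i(A-\tilde A)^2/2\sigma^2$. Since $\sum_in_ie^{\kappa s_i}\le C$,
it is at most $c\varepsilon_0^2\le\frac12$. By Pinsker's inequality, the
total variation distance is at most $\frac12$. Hence, under one of the two
laws, any estimator misses by half their separation with probability at
least $\frac14$.

To construct such pairs, let $t\equiv\pi^{-1}\ln C$ and
$H(u)\equiv e^{-t\varphi(u)}$, with the principal branch of $\arccos$. On
the half plane $\mathrm{Re}\,u\le\kappa/2$ slit along $(-\infty,-\omega]$,
$H$ is analytic and $|H|\le1$. On the line $\mathrm{Re}\,u=\kappa/2$, we
have $\mathrm{Re}\,\varphi=\pi/2$ and $|H|=C^{-1/2}$. For $u_0=0$ or
$u_0=y$, we define
\begin{equation}
 g(s)\equiv\frac{\varepsilon_0}{2\pi i}
 \int_{\kappa/2-i\infty}^{\kappa/2+i\infty}
 \frac{H(u)e^{us}}{u(u-u_0)}\,du,\qquad\text{so that}\qquad
 |g(s)|\le c\,\varepsilon_0C^{-1/2}e^{\kappa s/2}.
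 \label{eq:g}
\end{equation}
For $s>0$, we close the contour to the left. The large arcs vanish, and
$g=h-r$, where $h$ comes from the poles and $r$ from the slit:
\begin{gather*}
 h(s)=\varepsilon_0C^{-a}[s-t\varphi'(0)]\quad(u_0=0),\qquad
 h(s)=\frac{\varepsilon_0}{y}\big(C^{-a_T}e^{ys}-C^{-a}\big)\quad(u_0=y),\\
 r(s)=\int_\omega^\infty e^{-\mu s}\varrho(\mu)\,d\mu,\qquad
 |\varrho(\mu)|\le\frac{\varepsilon_0}{\pi\mu^2}.
\end{gather*}
The density $\varrho$ is real, and its bound holds because $H$ jumps by at
most $2$ across the slit.

For the two kernels in Eq.~(\ref{eq:k}), we take
$\Psi\propto Xe^{-X^2/2\ell^2}$ and $\Psi\propto\tanh(X/R)$, respectively,
with $\|\Psi\|<B$ and $|\Psi'(0)|>c_0$. In both cases $(1+|X|)|\Psi'|$ is
bounded on the real line. Also, $\Psi(e^uX+v)$ is an analytic function of
$(u,v)$ near $(0,0)$ with values in the complexification of $\mathcal H$.
For the second kernel, this holds because the poles stay outside
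$|X|\le R$. For the first, it holds because
$e^{X^2/2\ell^2}\Psi(e^uX+v)$ is square integrable over the complex plane
with weight $e^{-|X|^2/\ell^2}$, locally uniformly for $|1-e^{2u}|<1$.
That integral is proportional to the squared norm of the Gaussian kernel.
Now consider the three families
\begin{equation}
 A=xs+f(s)+\Psi(X),\qquad A=xs+\Psi\big(Xe^{f(s)}\big),\qquad
 A=xs+\Psi\big(X+f(s)\big),
\end{equation}
with $u_0=0$, $0$, and $y$, respectively, and with $y$ in the interior of
its range. In each family, the choices $f=h$ and $f=r$ differ by at most
$c|g(s)|$ at every temperature. Thus they satisfy Eq.~(\ref{eq:close}).

For $f=r$, we expand in powers of $r$. The power $r^n$ is a superposition
of $e^{-\mu s}$ with $\mu\ge n\omega$ and total weight at most
$(\varepsilon_0/\pi\omega)^n$. Its coefficient has norm at most $c^n$. For
small $\varepsilon_0$, the law is therefore admissible with the original
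parameters.

For $f=h$, the law has no corrections, and its scaling function tends to
$\Psi$ in $\mathcal H$ as $C\to\infty$. It is thus admissible too. In the
first family, $x$ is shifted by $\varepsilon_0C^{-a}$ and $\Psi(0)$ by
$-\varepsilon_0C^{-a}t\varphi'(0)$. In the second, $y$ is shifted by
$\varepsilon_0C^{-a}$. In the third, $T_c$ is shifted by
$-\varepsilon_0C^{-a_T}/y$. \hfill$\square$

\medskip
The continuous spectrum in this proof is not essential. Since
$|\partial_\mu e^{-\mu s}|\le1/\omega$, finite sums with no larger total
weight approximate $r$ uniformly in $s$ to any accuracy.

Finally, we show that conventional analyses remain bound by
Eq.~(\ref{eq:old}), even if $T_c$ and $\nu$ are known exactly.

\medskip\noindent\textbf{Theorem 4.} \textit{Fix an integer $K\ge1$, and
consider runs of total cost at most $C$ that are chosen in advance. Let
$\hat x$ be either}
\begin{enumerate}
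\item[(i)] \textit{any estimator based on at most $K$ distinct sizes, or}
\item[(ii)] \textit{a linear estimator $\sum_iw_iA_i$ based on data at
$T_c$ for any number of sizes, where $\sum_iw_is_i=1$ and the sign of $w_i$
is a function of the size that changes at most $K-1$ times.}
\end{enumerate}
\textit{Then, for some admissible law, the root-mean-square error of
$\hat x$ is at least $c\,C^{-a_0}(\ln C)^{-K}$.}

\medskip
Case (i) covers polynomial, GP, and neural network fits, with free
correction exponents, on a bounded number of sizes. Case (ii), with
$K=M+2$, covers every weighted least-square fit at $T_c$ with $M$
prescribed correction exponents. It also covers the composite kernel at
$T_c$ with fixed exponents and hyper parameters. In both fits, $w_i$ is a
positive number times a linear combination of $s_i$, $1$, and
$e^{-\lambda_ls_i}$. By Rolle's theorem, such a combination has at most
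$M+1$ zeros.

\medskip\noindent\textit{Proof.} Let $\bar s\equiv\ln C/(\kappa+2\omega)$,
$\beta\equiv\omega\bar s=a_0\ln C$, and $\zeta\equiv e^{1-s/\bar s}$. The
range $0\le s\le\bar s$ corresponds to $1\le\zeta\le e$. We have
$s-2\bar s=\zeta^\beta f(\zeta)$ with
$f(\zeta)\equiv-\bar s\zeta^{-\beta}(1+\ln\zeta)$, and
\begin{equation}
 f^{(m)}(\zeta)=(-1)^{m+1}\bar s\,\zeta^{-\beta-m}
 \Big[1+\ln\zeta-\sum_{j=0}^{m-1}\frac1{\beta+j}\Big]
 \prod_{j=0}^{m-1}(\beta+j).
 \label{eq:fm}
\end{equation}
Let $p$ be the polynomial of degree less than $m$ that interpolates $f$ at
$m\le K$ nodes $\zeta_j\in[1,e]$, with $p=0$ if $m=0$. By Newton's formula
and Eq.~(\ref{eq:fm}), its coefficients are $O(\bar s^K)$. Hence
$r(s)\equiv\zeta^\beta p(\zeta)$ is a sum of corrections with exponents
$\omega+j/\bar s$ and total amplitude at most $c\,\bar s^KC^{a_0}$.

Set $g\equiv s-2\bar s-r$ and
$\Delta\equiv\varepsilon_0C^{-a_0}\bar s^{-K}$. Let $A$ be a law without
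corrections and with $\|\Psi\|<B$. The laws $A+\Delta s$ and
$A+\Delta(2\bar s+r)$ are admissible, with exponents $x+\Delta$ and $x$.
They differ by $\Delta g$. For $s\ge\bar s$, we have
$|g|\le c\,\bar s^Ke^{\kappa(s-\bar s)/2}$, so $\Delta g$ obeys the bound
in Eq.~(\ref{eq:close}) there.

In case (i), we place the nodes at the simulated sizes with $s<\bar s$.
Then $g$ vanishes at these sizes, and the two-point argument applies.

In case (ii), we place the nodes at the sign changes of $w_i$ among the
sizes with $s<\bar s$. The remainder formula gives
$g=\zeta^\beta f^{(m)}(\zeta')\prod_j(\zeta-\zeta_j)/m!$ for some
$\zeta'\in[1,e]$. For $\beta>K$, the derivative has the fixed sign
$(-1)^{m+1}$. Thus $w_ig(s_i)$ has one sign for all $s_i<\bar s$, and an
extra node at $\zeta=1$ reverses it. We can therefore arrange that
$w_ig(s_i)\le0$ for these sizes. Then
\[
 \Delta=\Delta\sum_iw_is_i\le\sum_iw_i\Delta[2\bar s+r(s_i)]
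 +c\,\varepsilon_0C^{-1/2}\sum_i|w_i|e^{\kappa s_i/2}.
\]
The first term is the difference between the biases of $\hat x$ under two
admissible laws with the same $x$. By the Cauchy--Schwarz inequality, the
second is at most $c(\sum_iw_i^2/n_i)^{1/2}$, which is a constant times the
standard deviation of $\hat x$. One of the two terms is at least
$\Delta/2$. \hfill$\square$

\medskip
Table~\ref{tab:cost} evaluates the two cost laws. The gain persists when
the leading correction is fitted, because Theorem 2 allows $M>0$ with free
exponents $\lambda_l$.

\begin{table}[ht]
\caption{\label{tab:cost}Power of $1/\epsilon$ in the cost of a critical
exponent with accuracy $\epsilon$, from Eqs.~(\ref{eq:old}) and
(\ref{eq:new}). The inputs $\kappa$ and $\omega$ are rounded illustrative
values for the situations named. No simulation is involved.}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Situation&$\kappa$&$\omega$&Conventional, $1/a_0$&This work, $1/a$\\ \hline
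2D Ising, local updates&4.2&1.75&4.4&3.2\\
3D Ising, cluster updates&3.5&0.8&6.4&3.9\\
3D Ising, cluster updates, leading correction fitted&3.5&1.5&4.3&3.1\\
3D Ising spin glass, local updates&10&1&12&5.4\\
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Conclusions}
\label{sec:conclusion}
We extended the GP scaling analysis from an unknown scaling function to an
unknown spectrum of corrections to scaling. The extension adds one
closed-form term to the kernel, Eq.~(\ref{eq:kernel}). Given a threshold
for the correction exponents and a bound on the amplitudes, it provides a
confidence region and a goodness-of-fit test that are valid for any finite
data set.

We also determined the best possible cost law of FSS under these
assumptions. When the effort is spread evenly in $\ln L$ over a wide range
of sizes, the method attains the powers in Eq.~(\ref{eq:new}). No adaptive
strategy improves them in the worst case, while an analysis of a bounded
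number of sizes chosen in advance cannot improve the power in
Eq.~(\ref{eq:old}). The fit uses $N=O(\ln^5C)$ points, so the $O(N^3)$
operations of a likelihood evaluation do not affect these powers.

The results have limits. We assumed the FSS law, real correction exponents,
independent Gaussian errors, and, for the cost law, $2/\nu<d+z$. The
confidence region is conservative. The lower bounds concern the worst case,
and knowledge of the whole spectrum permits faster extrapolation
\cite{lemaire}. We have neither optimized the logarithmic factors nor
tested the method numerically. The budget at which the smaller power
becomes a practical saving therefore remains to be determined.

\end{document}
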